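\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cont}{cont}
\newcommand{\del}{\!\setminus\!}

\title{Totally $\Delta$-Modular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer matrix of rank $r$ is $\Delta$-modular if its $r\times r$ subdeterminants are at most $\Delta$ in absolute value, and is totally $\Delta$-modular if all of its subdeterminants are.
We prove that every $\Delta$-modular matrix has the same row space as a totally $\Delta^{O(1)}$-modular matrix.
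Hence the bounded-subdeterminant conjecture of integer programming is equivalent to its version for $\Delta$-modular programs in standard form.
We also show that some loss is unavoidable.
For every sufficiently large $\Delta$, there is a $\Delta$-modular matroid that is not totally $\Delta$-modular, and the class of totally $\Delta$-modular matroids is closed under neither duality nor contraction.
This answers two questions of Oxley and Walsh.
\end{abstract}

\maketitle

\section{Introduction}

The questions in this paper come from integer programming.
A conjecture of Shevchenko asserts that an integer program can be solved in polynomial time when the subdeterminants of its constraint matrix are bounded by a constant.
Artmann, Weismantel, and Zenklusen~\cite{AWZ} proved this when the bound is two, and it is open for every larger bound (see \cite{F+}).

Two forms of the hypothesis are in use.
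Let $\Delta$ be a positive integer.
An integer matrix $A$ is \emph{totally $\Delta$-modular} if all of its subdeterminants lie in $[-\Delta,\Delta]$, and is \emph{$\Delta$-modular} if this holds for the subdeterminants of order $\rank(A)$.
The second condition is weaker, and does not even bound the entries of $A$.
For $\Delta=1$, row operations remove the difference.
We show that, in general, they remove it at a cost that is polynomial in $\Delta$ and independent of the size of the matrix.

\begin{theorem}\label{main}
There is an absolute constant $\gamma$ so that every $\Delta$-modular matrix $A$ has the same row space as some totally $\Delta^{\gamma}$-modular matrix.
Such a matrix can be found in time polynomial in $\Delta$ and the encoding length of $A$.
\end{theorem}

It follows that three versions of the conjecture are equivalent.

\begin{corollary}\label{IP}
Consider the following problems over integer vectors $x$.
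\begin{enumerate}[$(a)$]
\item Maximize $c^Tx$ subject to $Ax\le b$, where $A$ is totally $\Delta$-modular.
\item Maximize $c^Tx$ subject to $Ax=b$ and $x\ge 0$, where $A$ is $\Delta$-modular.
\item Maximize $c^Tx$ subject to $Ax\le b$, where $A$ is $\Delta$-modular, has full column rank, and its maximal subdeterminants have greatest common divisor one.
\end{enumerate}
Each of these reduces to each of the others, with $\Delta^\gamma$ in place of $\Delta$, in time polynomial in $\Delta$ and the encoding length.
\end{corollary}

Matroids give a stronger way to ask whether any loss is needed, since one may then scale columns, or pass to an inequivalent representation.
Let $\cM_\Delta$ and $\overline\cM_\Delta$ be the classes of matroids represented over $\bR$ by $\Delta$-modular and by totally $\Delta$-modular matrices, respectively.
The class $\cM_\Delta$ is closed under minors~\cite{GNW} and under duality (see \cite{DM} and \cite{OW}).
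Oxley and Walsh~\cite[Problem 1.2]{OW} posed four questions about these classes.
The first, on the maximum size of a simple member of given rank, has been studied extensively; see, for example, \cite{KL,PSWX,PWX,PGTM}.
The second asks for the excluded minors.
The last two are as follows.

\begin{problem}[Oxley, Walsh]\label{open}
Do the classes $\overline\cM_\Delta$ and $\cM_\Delta$ coincide?
Does $\overline\cM_\Delta$ contain the dual of each of its members?
\end{problem}

They proved that both answers are affirmative for $\Delta=2$, and we know of no later progress.
We show that both answers are negative for all large $\Delta$.

\begin{theorem}\label{main matroids}
For each integer $\Delta\ge 210000$, there is a matroid $M\in\cM_\Delta$ so that
\begin{enumerate}[$(i)$]
\item $M^*\in\overline\cM_\Delta$,
\item $M$ is a single-element contraction of a matroid in $\overline\cM_\Delta$, and
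\item $M\notin\overline\cM_{2\Delta-841}$.
\end{enumerate}
In particular, $\overline\cM_\Delta\ne\cM_\Delta$, and $\overline\cM_\Delta$ is closed under neither duality nor minors.
\end{theorem}

On the other hand, Theorem~\ref{main} gives $\cM_\Delta\subseteq\overline\cM_{\Delta^\gamma}$, and we will see that $\overline\cM_\Delta=\cM_\Delta$ for $\Delta\le4$.
These results fall short of settling Shevchenko's conjecture: Corollary~\ref{IP} relates versions of it, but proves none of them.
We also leave open Problem~\ref{open} for $5\le\Delta<210000$, and the best value of $\gamma$.

Both theorems concern a set of vectors that generates a lattice without containing a basis for it.
For the minimal vectors of a Euclidean lattice, this phenomenon was discovered by Conway and Sloane~\cite{CS}.
To prove Theorem~\ref{main}, we build a basis from short combinations of columns, using a sieve bound of Iwaniec~\cite{Iwaniec}.
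Storjohann~\cite{Storjohann} used bounds of this kind to find small multipliers in greatest common divisor computations.
The matroids in Theorem~\ref{main matroids} are elementary projections of cliques, as are the extremal $2$-modular matroids of \cite{OW}.
The description of their subdeterminants by subset sums is familiar from the study of extensions of cliques in \cite{PSWX,PWX}.

Section~\ref{preliminaries} contains preliminaries, and Section~\ref{small} treats $\Delta\le 4$.
In Section~\ref{primitive} we find short primitive vectors.
We define the matroid of Theorem~\ref{main matroids} in Section~\ref{construction}, determine its representations in Section~\ref{representations}, and determine which columns can be added to them in Section~\ref{extensions}.
The main results are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{preliminaries}

Our matroid terminology is that of \cite{Oxley}, and logarithms are to base two.
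We often use the fact that an integer matrix $A$ with $r$ rows is totally $\Delta$-modular if and only if $[I_r|A]$ is $\Delta$-modular.

An integer matrix with $r$ rows is \emph{generating} if its columns generate $\bZ^r$ or, equivalently, if its $r\times r$ subdeterminants have greatest common divisor one.

\begin{lemma}\label{generating}
Every $\Delta$-modular matrix has the same row space as a generating $\Delta$-modular matrix.
\end{lemma}
\begin{proof}
By deleting rows, we may assume that the given matrix $A$ has full row rank.
Let the columns of $H$ be a basis for the lattice generated by the columns of $A$.
Then $H^{-1}A$ is generating, and it is $\Delta$-modular because $|\det(H)|\ge 1$.
\end{proof}

The \emph{content} $\cont(u)$ of a nonzero integer vector $u$ is the greatest common divisor of its entries, and $u$ is \emph{primitive} if $\cont(u)=1$.
A prime \emph{divides} a vector if it divides each entry.
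Let $A$ be a generating $\Delta$-modular matrix with $r$ rows.
The \emph{length} $\ell(u)$ of $u\in\bZ^r$ is the minimum of $\|x\|_1$ over all integer vectors $x$ with $Ax=u$.
For linearly independent $u_1,\dots,u_r\in\bZ^r$, multilinearity gives
\begin{equation}\label{multilinear}
\prod_{i=1}^r\cont(u_i)\le|\det(u_1,\dots,u_r)|\le\Delta\prod_{i=1}^r\ell(u_i).
\end{equation}
If $u$ is primitive, then $\bZ^r/\bZ u\cong\bZ^{r-1}$.
We write $A/u$ for the matrix whose columns are the images in $\bZ^{r-1}$ of the columns of $A$.
Up to sign, its maximal subdeterminants are the determinants formed from $u$ and $r-1$ columns of $A$.
Thus $A/u$ is generating and $\Delta\ell(u)$-modular.

We need the following result of Iwaniec~\cite{Iwaniec}, who proved it with the stronger bound $O(k^2\log^2k)$.

\begin{theorem}[Iwaniec]\label{sieve}
There is a positive integer $K$ so that, for each set $P$ of $k$ primes, every sequence of $K(k+1)^3$ consecutive integers contains one that is divisible by no prime in $P$.
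\end{theorem}

\begin{lemma}\label{combine}
Let $u,v\in\bZ^r$, and let $P$ be a set of $k$ primes, none of which divides both $u$ and $v$.
Then every sequence of $K(k+1)^3$ consecutive integers contains an integer $x$ so that no prime in $P$ divides $u+xv$.
\end{lemma}
\begin{proof}
For each $p\in P$, the integers $x$ for which $p$ divides $u+xv$ lie in at most one residue class modulo $p$.
By the Chinese Remainder Theorem, some integer $x_0$ lies in all of these classes.
Use Theorem~\ref{sieve} to choose $x$ so that no prime in $P$ divides $x-x_0$.
\end{proof}

\section{Small Values of $\Delta$}\label{small}

We first extend the affirmative answer of Oxley and Walsh.
Block decompositions like the one below appear in work of Glanzer, Stallknecht, and Weismantel~\cite{GSW} on matrices with few distinct subdeterminants.

\begin{proposition}\label{four}
If $\Delta\le4$, then $\overline\cM_\Delta=\cM_\Delta$.
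\end{proposition}
\begin{proof}
Let $A$ be a generating $\Delta$-modular representation of a matroid $M$.
If $A$ has a maximal square submatrix $B$ with determinant $\pm1$, then $B^{-1}A$ is totally $\Delta$-modular.
Otherwise, since $A$ is generating, it has such a submatrix $B$ with determinant $\pm3$, and so $\Delta\ge3$.
Write $B^{-1}A=[I|X]$.
Every subdeterminant of $X$ is in $\{0,\pm1,\pm\frac23,\pm\frac43\}$.
Let $G$ be the bipartite graph on the rows and columns of $X$ whose edges are the entries equal to $\pm1$.

No non-integer entry $x$ has its row and column in the same component of $G$.
Otherwise, choose such an entry and a path in $G$ from its row to its column so that the path is as short as possible.
In the submatrix indexed by the vertices of the path, the only nonzero entries are $x$ and the edges of the path.
Its determinant is $\pm1\pm x$, which has absolute value $\frac13$, $\frac53$, or $\frac73$, a contradiction.

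Next, if row $i$ and column $j$ each contain a non-integer entry, then $X_{ij}$ is not an integer, or else some $2\times2$ subdeterminant has denominator nine.
So such a row and column are in different components of $G$.
List first the rows and columns of those components that contain a row with a non-integer entry.
Then
$$X=\begin{bmatrix}X_1&Y\\0&X_2\end{bmatrix},$$
where $X_1$ and $X_2$ are integer matrices, and each entry of $Y$ is in $\{0,\pm\frac23,\pm\frac43\}$.

Replacing $Y$ by $\frac32Y$ amounts to scaling rows and columns, and gives an integer matrix $X'$.
Each nonzero subdeterminant $\delta$ of $X$ becomes $(\frac32)^k\delta$ for some integer $k\ge0$.
As this number is an integer, $k\le2$, and so its absolute value is at most three.
Thus $[I|X']$ is a totally $3$-modular representation of $M$.
\end{proof}

\section{Short Primitive Vectors}\label{primitive}

The next lemma is the main step in the proof of Theorem~\ref{main}.
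It is important that the bound depends on $(\log D)/t$, rather than on $\log D$.

\begin{lemma}\label{short}
There is a constant $K_1\ge1$ so that, if $A$ is a generating $D$-modular matrix with $t\ge2$ rows and $\mu=1+(\log D)/t$, then some primitive vector has length at most $K_1\mu^4$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_t$ be linearly independent columns of $A$.
By \eqref{multilinear}, we may assume that $g=\cont(b_1)$ is at most $D^{1/t}$.
Let $P$ be the set of primes dividing $g$, and let $J=K(|P|+1)^3$.
Then $|P|+1\le\mu$, and so $J\le K\mu^3$.

\begin{claim}\label{v}
There is a vector $v$ with $\ell(v)\le|P|J$ that is divisible by no prime in $P$.
\end{claim}
\begin{proof}
Start with $v=0$, and treat the primes in $P$ in turn.
When we reach $p$, choose a column $a$ of $A$ that is not divisible by $p$; one exists since $A$ is generating.
By Lemma~\ref{combine}, there is an integer $x\in[1,J]$ so that $v+xa$ is divisible neither by $p$ nor by any prime treated earlier.
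Replace $v$ by $v+xa$.
\end{proof}

Let $\lambda=(|P|+2)J$, and note that $\lambda\le2K\mu^4$.

\begin{claim}\label{v_i}
There are vectors $v_2,\dots,v_t$ of length at most $\lambda$, none divisible by a prime in $P$, so that $b_1,v_2,\dots,v_t$ are linearly independent.
\end{claim}
\begin{proof}
For $i=2,\dots,t$ in turn, we take $v_i=v+y_ib_i$ with $y_i\in[1,2J]$, while keeping $\det(b_1,v_2,\dots,v_i,b_{i+1},\dots,b_t)$ nonzero.
This determinant is a non-constant affine function of $y_i$, so it vanishes for at most one value.
By \ref{v} and Lemma~\ref{combine}, at least two integers $y_i\in[1,2J]$ make $v_i$ divisible by no prime in $P$.
One of them is suitable.
\end{proof}

Write $\bar u$ for the image of a vector $u$ in $\bZ^t/\bZ(b_1/g)\cong\bZ^{t-1}$.
By \ref{v_i} and \eqref{multilinear},
$$\prod_{i=2}^t\cont(\bar v_i)\le|\det(b_1/g,v_2,\dots,v_t)|\le D\lambda^{t-1}.$$
So there is some $i$ with $\cont(\bar v_i)\le\lambda D^{1/(t-1)}\le\lambda4^{\mu-1}$.
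Let $Q$ be the set of primes dividing $\bar v_i$.
Then $|Q|+1\le\log\lambda+2\mu=O(\mu)$.

No prime divides both $v_i$ and $b_1$.
By Lemma~\ref{combine}, there is a positive integer $x=O(\mu^3)$ so that no prime in $Q$ divides $u=v_i+xb_1$.
But any prime that divides $u$ also divides $\bar u=\bar v_i$, and so is in $Q$.
Therefore $u$ is primitive, and $\ell(u)\le\lambda+x=O(\mu^4)$.
\end{proof}

In rank one we use a standard, weaker bound.

\begin{lemma}\label{rank one}
If $A$ is a generating $D$-modular matrix with one row, then $\ell(1)\le2D$.
\end{lemma}
\begin{proof}
Write $1$ as a sum of as few terms as possible, each an entry of $A$ or its negative.
We can order the terms so that the next term is positive when the current partial sum is at most zero, and is negative otherwise.
Then every partial sum is in $[1-D,D]$.
By minimality, the partial sums are distinct, so there are at most $2D$ terms.
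\end{proof}

\section{A Projection of a Clique}\label{construction}

In this section and the next two, we fix $\Delta\ge210000$, and put
$$D=2\Delta-841\qquad\text{and}\qquad n=\lfloor(\Delta-384)/247\rfloor.$$
Then $n>840$ and $n\ge3\log D+7$.
Let $(p_1,p_2,p_3,p_4)=(2,3,5,7)$ and $a_i=210/p_i$, so that
$$(a_1,a_2,a_3,a_4)=(105,70,42,30).$$
These four numbers have sum $247$ and greatest common divisor one.

\begin{lemma}\label{semigroup}
Every integer $\rho\ge384$ is a non-negative integer combination of $a_1,\dots,a_4$, but none of $1$, $209$, and $211$ is.
\end{lemma}
\begin{proof}
For each integer $\rho$, the congruence $\sum k_ia_i\equiv\rho\pmod{210}$ is solvable, and it determines each $k_i$ modulo $p_i$.
The solution with $0\le k_i<p_i$ has $\sum k_ia_i\le593$.
So if $\rho\ge384$, then $\rho-\sum k_ia_i$ is a non-negative multiple of $210=2a_1$.

For $\rho\equiv1$, this solution is $(1,1,3,4)$, with sum $421$.
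For $\rho\equiv-1$, it is $(1,2,2,3)$, with sum $419$.
So each non-negative combination that is congruent to $\pm1$ is at least $419$.
\end{proof}

Applying the lemma to $\Delta-247n$, we can write $\Delta=\sum n_ia_i$ with each $n_i\ge n$.
Let $V$ be the disjoint union of sets $V_1,\dots,V_4$ and $\{y,z\}$, where $|V_i|=n_i$.
Define $w\in\bZ^V$ by
$$w_v=a_i\ \text{ for }v\in V_i,\qquad w_y=-210,\qquad w_z=210-\Delta.$$
We call the vertices in $V-\{y,z\}$ \emph{positive}.
For $q\in\bR^V$ and $S\subseteq V$, let $q(S)=\sum_{v\in S}q_v$.

\begin{lemma}\label{sums}
Each $S\subseteq V$ satisfies $|w(S)|\le\Delta$ and $|w(S)|\ne1$.
\end{lemma}
\begin{proof}
The positive entries of $w$ sum to $\Delta$, and the negative entries sum to $-\Delta$.
This gives the first statement.
For the second, we may replace $S$ by its complement so that $z\notin S$.
Then $w(S)$ or $w(S)+210$ is a non-negative integer combination of $a_1,\dots,a_4$, and Lemma~\ref{semigroup} applies.
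\end{proof}

Let $\Lambda=\{q\in\bZ^V\colon q(V)=0\}$, so that $w$ is a primitive vector of $\Lambda$.
Orient the complete graph on $V$ arbitrarily, and identify each edge $uv$ with the vector $e_u-e_v\in\Lambda$.
All forests are taken to have vertex set $V$.

Suppose that a forest $F$ has components with vertex sets $S_0,S_1,\dots,S_k$.
The map $q\mapsto(q(S_1),\dots,q(S_k))$ takes $\Lambda$ onto $\bZ^k$, and the edges of $F$ form a basis for its kernel.
So, for $q_1,\dots,q_k\in\Lambda$, taking determinants with respect to a basis of $\Lambda$, we have
\begin{equation}\label{forest}
\det(F,q_1,\dots,q_k)=\pm\det\big(q_i(S_j)\big)_{1\le i,j\le k}.
\end{equation}

Let $N$ be the real vector matroid of the edges together with $w$, and let $M=N/w$.
Then $M$ has rank $r=|V|-2$.
A forest is dependent in $M$ if and only if $w$ sums to zero on each of its components.
Since $w$ has no zero entry, each forest with an isolated vertex is independent in $M$.

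\begin{proposition}\label{upper}
The matroids $N$ and $M^*$ are in $\overline\cM_\Delta$, and $M$ is in $\cM_\Delta$.
\end{proposition}
\begin{proof}
Using a spanning tree as a basis of $\Lambda$, we obtain an integer representation $[I|X]$ of $N$.
By \eqref{forest}, each maximal subdeterminant is $0$, $\pm1$, or $\pm w(S)$ for some $S$.
So $X$ is totally $\Delta$-modular, by Lemma~\ref{sums}.
Hence $[I|X]$ and the representation $[-X^T|I]$ of $N^*$ are totally $\Delta$-modular.
Deleting a column shows that $M^*=N^*\del w$ is in $\overline\cM_\Delta$.
Finally, the images of the edges in $\Lambda/\bZ w\cong\bZ^r$ represent $M$, and their nonzero maximal subdeterminants have the form $\pm w(S)$.
\end{proof}

\section{Representations of the Projection}\label{representations}

We show that $M$ has essentially one $D$-modular representation.
We first consider arbitrary real representations.
Let $\Lambda_\bR$ be the real span of $\Lambda$.

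\begin{lemma}\label{projective}
Let $A$ be a real representation of $M$ with $r$ rows.
Then there is a linear map $\varphi\colon\Lambda_\bR\to\bR^r$ with kernel $\bR w$ so that, for each edge $e$, the column $A_e$ is a nonzero multiple of $\varphi(e)$.
\end{lemma}
\begin{proof}
We choose points $x_v\in\bR^r$, one at a time, so that each $x_u-x_v$ is a nonzero multiple of $A_{uv}$.
This is possible for the first two vertices.
Let $s$ be the next vertex, and consider the lines $L_u=x_u+\bR A_{su}$ for the vertices $u$ already treated.
Since $\{su,sv,uv\}$ is a circuit of $M$, the lines $L_u$ and $L_v$ meet in exactly one point, and this point is neither $x_u$ nor $x_v$.
Any three of the lines have independent directions, so they are not coplanar, and hence they are concurrent.
Thus all of the lines have a common point, which we take to be $x_s$.

Define $\varphi(q)=\sum_vq_vx_v$.
This map is onto, so its kernel is spanned by a nonzero vector $w'\in\Lambda_\bR$.
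Let $S$ consist of $y$ and any $p_i$ vertices of $V_i$.
Then $w(S)=0$, so a forest with components on $S$ and $V-S$ is dependent in $M$.
Its edges therefore span $w'$, and so $w'(S)=0$.
As $n_i>p_i$, it follows that $w'_v=-w'_y/p_i$ for all $v\in V_i$.
Since also $w'(V)=0$, the vector $w'$ is a multiple of $w$.
\end{proof}

We now rule out any rescaling of the columns.

\begin{proposition}\label{unique}
Let $A$ be a $D$-modular representation of $M$ with $r$ rows.
Then the map $\varphi$ of Lemma~\ref{projective} can be chosen so that $A_e=\pm\varphi(e)$ for each edge $e$, and so that $\varphi$ induces an isomorphism from $\Lambda/\bZ w$ to $\bZ^r$.
\end{proposition}
\begin{proof}
Write $A_e=\pm d_e\varphi(e)$ with $d_e>0$, and let $h$ be the determinant of the lattice $\varphi(\Lambda)$.
For a forest $F$ with two components, on $S$ and $V-S$, let $\sigma(F)=h\prod_{e\in F}d_e$.
By \eqref{forest}, the submatrix $A_F$ indexed by $F$ satisfies
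\begin{equation}\label{sigma}
|\det(A_F)|=\sigma(F)\,|w(S)|.
\end{equation}
Call a triangle \emph{uniform} if $d_e$ takes the same value on its three edges.

\begin{claim}\label{triangles}
A family of vertex-disjoint non-uniform triangles that avoid $z$ has at most $\log D$ members.
\end{claim}
\begin{proof}
Suppose that the family has $k$ members.
Label the edges of the $j$th by $f_j,f'_j,f''_j$ so that $\rho_j=d_{f'_j}/d_{f_j}>1$.
Let $F$ consist of the isolated vertex $z$ and a spanning tree on $V-\{z\}$ that contains every $f_j$ and $f''_j$.
Then $\delta=|\det(A_F)|$ is a positive integer.
For each $I\subseteq\{1,\dots,k\}$, replacing $f_j$ by $f'_j$ for all $j\in I$ shows that $\delta\prod_{j\in I}\rho_j$ is an integer that is at most $D$.

In particular, each $\rho_j$ is rational.
Write $\rho_j=s_j/t_j$ in lowest terms, so that $s_j\ge2$.
For a prime $p$, take $I$ to be the set of $j$ for which $p$ divides $t_j$.
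This shows that $p$ divides $\delta$ at least as often as it divides $t_1\cdots t_k$.
So $t_1\cdots t_k$ divides $\delta$, and therefore
$$D\ge\delta\rho_1\cdots\rho_k\ge s_1\cdots s_k\ge2^k.\qedhere$$
\end{proof}

Let $Z$ consist of $z$ and the vertices of a maximal such family.
Every triangle that avoids $Z$ is uniform, so $d_e$ is constant on the edges that avoid $Z$.
By \ref{triangles}, we have $|Z|\le3\log D+1$, and so each $V_i$ has at least six vertices outside $Z$.

\begin{claim}\label{uniform}
Every triangle is uniform, and $\sigma(F)=1$ for some $F$.
\end{claim}
\begin{proof}
Let $T$ be the vertex set of a triangle, and choose distinct positive vertices $s,s'\notin Z\cup T$.
Let $S$ be the set of positive vertices outside $T\cup\{s'\}$.
Then $w(S)\ge\Delta-420$.
Let $F$ consist of the star on $S$ with center $s$, and any spanning tree on $V-S$.

For each $i$, choose $v\in V_i$ outside $Z\cup T\cup\{s,s'\}$.
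Replacing the edge $sv$ by $s'v$ does not change $\sigma$, and it decreases $w(S)$ by $a_i$.
So, by \eqref{sigma}, the number $\sigma(F)a_i$ is an integer.
Since this holds for each $i$, the number $\sigma(F)$ is a positive integer.
But
$$\sigma(F)(\Delta-420)\le D<2(\Delta-420),$$
so $\sigma(F)=1$.
The tree on $V-S$ was arbitrary, and $T\subseteq V-S$.
By exchanging one edge of the triangle for another in such a tree, we see that the triangle is uniform.
\end{proof}

By \ref{uniform}, all of the numbers $d_e$ are equal.
After scaling $\varphi$, they equal one, and then $h=1$.
Now $\varphi(\Lambda)$ is generated by the columns of $A$, so it is a sublattice of $\bZ^r$ with determinant one.
Thus $\varphi(\Lambda)=\bZ^r$.
\end{proof}

\section{Single-Column Extensions}\label{extensions}

Next we show that no new column can be added to this representation.

\begin{proposition}\label{maximal}
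Let $A$ be a $D$-modular representation of $M$ with $r$ rows, and let $u\in\bZ^r$ be nonzero.
If $[A|u]$ is $D$-modular, then $u$ or $-u$ is a column of $A$.
\end{proposition}
\begin{proof}
Take $\varphi$ as in Proposition~\ref{unique}, and choose $q\in\Lambda$ with $\varphi(q)=u$.
For all disjoint sets $S,T\subseteq V$, we have
\begin{equation}\label{three parts}
|w(S)q(T)-w(T)q(S)|\le D.
\end{equation}
Indeed, if $S$, $T$, and $V-(S\cup T)$ are all non-empty, then \eqref{forest} shows that the left side is the absolute value of a maximal subdeterminant of $[A|u]$.
Otherwise, the left side is zero.

\begin{claim}\label{sparse}
We can choose $q$ so that $q_v\ne0$ for at most four positive vertices $v$.
\end{claim}
\begin{proof}
Let $\theta=q_z/w_z$ and $q'=q-\theta w$, so that $q'_z=0$.
Taking $T=\{z\}$ in \eqref{three parts} gives $|q'(S)|\le D/(\Delta-210)<2$ for all $S\subseteq V-\{z\}$.
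Therefore $\sum_v|q'_v|<4$.
So each $V_i$ has a vertex $v_i$ with $|q'_{v_i}|<4/n$.
Let $m_i=q_{v_i}$.
Then $|m_i-\theta a_i|<4/n$, and so
$$|a_jm_i-a_im_j|<4(a_i+a_j)/n<1$$
for all $i$ and $j$.
The left side is an integer, so it is zero.
Since $a_1,\dots,a_4$ have greatest common divisor one, there is an integer $k$ with $m_i=ka_i$ for each $i$.

Replace $q$ by $q-kw$ and $\theta$ by $\theta-k$.
This changes neither $\varphi(q)$ nor $q'$, and now $|\theta a_i|<4/n$ for each $i$.
Each positive vertex $v$ with $q_v\ne0$ then has $|q'_v|>1-4/n>4/5$.
There are at most four such vertices.
\end{proof}

Let $S$ be the set of positive vertices $v$ with $q_v=0$, and let $T$ be the set of all vertices $v$ with $q_v>0$.
By \ref{sparse}, we have $w(S)\ge\Delta-420$, so \eqref{three parts} gives $q(T)<2$.
Since $q$ is a nonzero integer vector whose entries sum to zero, it is the difference of two unit vectors.
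So $u=\varphi(q)$ is, up to sign, a column of $A$.
\end{proof}

\section{The Proofs of the Main Results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main matroids}]
Let $M$ be the matroid of Section~\ref{construction}, and let $D=2\Delta-841$.
By Proposition~\ref{upper}, we need only prove $(iii)$.
Suppose that $A$ is a totally $D$-modular representation of $M$.
By deleting rows, we may assume that $A$ has $r$ rows.
Then $[I_r|A]$ is $D$-modular, so Proposition~\ref{maximal} shows that every unit vector is, up to sign, a column of $A$.
Hence $A$ has a maximal subdeterminant equal to $\pm1$.
By Proposition~\ref{unique} and \eqref{forest}, there is a set $S$ with $|w(S)|=1$, contradicting Lemma~\ref{sums}.
\end{proof}

We deduce Theorem~\ref{main} from a slightly stronger statement.

\begin{theorem}\label{restatement}
There is a positive integer $\gamma$ so that, for every generating $\Delta$-modular matrix $A$, there is an integer matrix $U$ with determinant $\pm1$ for which $U^{-1}A$ is totally $\Delta^\gamma$-modular.
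Moreover, $U$ can be found in time polynomial in $\Delta$ and the encoding length of $A$.
\end{theorem}
\begin{proof}
We repeatedly choose a primitive vector $u$ and replace the current matrix $A'$ by $A'/u$, starting from $A$ and stopping when no rows remain.

In the first phase, we choose a primitive column of the current matrix for as long as there is one.
These vectors have length one, so the matrix stays $\Delta$-modular.
Let $s$ be the number of rows at the end of this phase.
Every nonzero column now has content at least two, so $s\le\log\Delta$, by \eqref{multilinear}.

In the second phase, we put $D_s=\Delta$.
For $t=s,s-1,\dots,1$, the current matrix has $t$ rows and is $D_t$-modular.
We choose $u$ by Lemma~\ref{short} if $t\ge2$, and by Lemma~\ref{rank one} if $t=1$.
In each case the proof expresses $u$ as an integer combination of columns.
Let $\ell_t$ be the sum of the absolute values of its coefficients, and put $D_{t-1}=\ell_tD_t$.

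\begin{claim}\label{growth}
There is an absolute constant $\gamma$ so that $D_0\le\Delta^\gamma$.
\end{claim}
\begin{proof}
We may assume that $s\ge1$.
Let $L=\log\Delta$ and $E=\log D_1$, so that $E\ge L\ge s$.
For $2\le t\le s$, we have $1+(\log D_t)/t\le2E/t$.
Using Lemma~\ref{short} and the inequality $s!\ge(s/e)^s$, we obtain
$$E\le L+\sum_{t=1}^s\Big(\log K_1+4\log\frac{2E}{t}\Big)\le L+s\log K_1+4s\log\frac{2eE}{s}.$$
As a function of $s$, the right side is increasing on $(0,2E]$, so we may replace $s$ by $L$.
Then
$$\frac EL\le1+\log K_1+4\log\Big(2e\cdot\frac EL\Big),$$
and so $E/L$ is at most an absolute constant $\gamma_0$, which we take to be an integer.
By Lemma~\ref{rank one}, and since $\Delta\ge2$, we have $D_0\le2D_1^2\le\Delta^{2\gamma_0+1}$.
\end{proof}

Each chosen vector is given as an integer combination of the columns of the current matrix.
Let the columns of $U$ be the same combinations of the columns of $A$.
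Each is primitive modulo those chosen before it, so $\det(U)=\pm1$.
The product of their lengths is at most $D_0/\Delta$.
By \eqref{multilinear}, the matrix $[U|A]$ is $D_0$-modular.
Hence so is $[I|U^{-1}A]$, and \ref{growth} shows that $U^{-1}A$ is totally $\Delta^\gamma$-modular.

It remains to consider the running time.
At each step, the current matrix can be computed directly from $A$ and the columns of $U$ chosen so far, using the Hermite normal form \cite[Chapter 5]{Schrijver}.
The integers that must be factored in Lemma~\ref{short} are bounded by a polynomial in $\Delta$, and the multipliers there can be found by trial.
The sum in Lemma~\ref{rank one} can be found by a shortest-path computation on the integers in $[1-D_1,D_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{generating}, whose matrix can be computed using the Hermite normal form, and then apply Theorem~\ref{restatement}.
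\end{proof}

\begin{proof}[Proof of Corollary~\ref{IP}]
Given an instance of $(a)$, write $x=x^+-x^-$ with $x^+,x^-\ge0$.
The resulting system of inequalities has a totally $\Delta$-modular matrix containing $-I$, so it is an instance of $(c)$.
Adding slack variables gives an instance of $(b)$ with matrix $[A|-A|I]$.
Neither reduction changes $\Delta$.

Given an instance of $(b)$, let $A'$ be the matrix given by Theorem~\ref{main}.
Either $Ax=b$ has no real solution, or it is equivalent to $A'x=b'$ for a rational vector $b'$.
In the first case, or if $b'$ is not integral, the instance is infeasible.
Otherwise, the system $A'x\le b'$, $-A'x\le-b'$, $-x\le0$ is an equivalent instance of $(a)$ with a totally $\Delta^\gamma$-modular matrix.

Finally, in an instance of $(c)$, the matrix $A^T$ is generating.
Apply Theorem~\ref{restatement} to $A^T$, and substitute $x'=U^Tx$.
This substitution preserves integrality, and the new constraint matrix $(U^{-1}A^T)^T$ is totally $\Delta^\gamma$-modular.
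Composing these reductions gives the remaining ones.
\end{proof}

\end{document}
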